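\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\from}{\colon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Corrugated graphs and the Heisenberg Riesz transform]{Corrugated intrinsic Lipschitz graphs and the Heisenberg Riesz transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chousionis, Li and Young that the Heisenberg Riesz transform is $L_2$--unbounded on some compactly supported intrinsic Lipschitz graph in $\HH$. An integration by parts replaces the singular integral by a single layer potential, whose kernel is integrable and positive definite. We make this potential large by adding sine waves that are constant along characteristic curves. The intrinsic Lipschitz constant of the graph can be taken arbitrarily small.
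\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In $\R^n$, convolution with the gradient of the Newtonian kernel is $L_2$--bounded on every Lipschitz graph of codimension one. This theorem, due to Calder\'on \cite{Cal}, Coifman, McIntosh and Meyer \cite{CMM}, and Coifman, David and Meyer \cite{CDM}, is a starting point for the theory of uniform rectifiability and for the study of removable sets for Lipschitz harmonic functions.

Both the operator and the graphs have counterparts in the first Heisenberg group $\HH$. Let $\|\cdot\|$ be the Kor\'anyi norm. By a theorem of Folland \cite{Fol}, $\Phi=\|\cdot\|^{-2}$ is a multiple of the fundamental solution of the sub-Laplacian, and the \emph{Heisenberg Riesz kernel} is, up to a constant, its horizontal gradient $\sR=\nabla_\HH\Phi$. The graphs are the intrinsic Lipschitz graphs of Franchi, Serapioni and Serra Cassano \cite{FSS}. For such a graph $\Gamma$, we call the Riesz transform \emph{bounded in $L_2(\Gamma)$} if the operators
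\begin{equation}\label{eq:trunc}
  h\mapsto \int_{\{q\in\Gamma\,:\,\delta\le\|q^{-1}p\|<R\}}\sR(q^{-1}p)\,h(q)\ud\cH^3(q),\qquad 0<\delta<R<\infty,
\end{equation}
are uniformly bounded on $L_2(\cH^3|_\Gamma)$.

Chousionis and Mattila \cite{CM} first considered this transform, in connection with removability. It is bounded on compactly supported intrinsic $C^{1,\alpha}$ graphs (see \cite{CFO,CLZ}), and F\"assler and Orponen \cite{FO} proved that it is bounded on intrinsic Lipschitz graphs whose vertical oscillation satisfies a Dini condition. Chousionis, Li and Young \cite[Theorem 1.1]{CLY} discovered that it can be unbounded in general. Our purpose is to give a simpler proof of their theorem, in the following form.

\begin{thm}\label{thm:main}
For every $\lambda\in(0,1)$, there is a compactly supported $\lambda$--intrinsic Lipschitz graph $\Gamma\subset\HH$ such that the Heisenberg Riesz transform is unbounded in $L_2(\Gamma)$.
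\end{thm}

To our knowledge, the only previous proof is the one in \cite{CLY}. It starts from the bumpy surfaces of Naor and Young \cite{NY} and applies a stopping time argument to a hierarchy of pseudoquads. It then estimates the first and second variations of a principal value integral and shows that the first variations at different scales are almost orthogonal. This requires bounds on higher derivatives of the surfaces that are uniform over the construction.

We work with a different quantity. Let $\Psi_f\from\R^2\to\HH$ parametrize the intrinsic graph of a smooth function $f(x,t)$, and let $\nabla_f=\partial_x-f\partial_t$, so that $\sigma_f:=\nabla_f f$ is the slope of the graph. The \emph{single layer potential} on the graph is
\begin{equation}\label{eq:def-S}
  S_fg(w)=\int_{\R^2} k_f(w,w')g(w')\ud w',\qquad k_f(w,w')=\Phi\big(\Psi_f(w)^{-1}\Psi_f(w')\big).
\end{equation}
The operator $\nabla_fS_f$ is the tangential part of the Riesz transform, and the vector field $\nabla_f$ has divergence $-f_t$. By duality, the norm of the Riesz transform therefore controls the $L_2$ norm of
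$$P_f:=S_f[f_t],$$
which is an absolutely convergent integral. Theorem~\ref{thm:main} thus reduces to the following statement, in which $U=(0,1)^2$.

\begin{prop}\label{prop:large}
Let $0<\kappa\le1$ and let $\cF=\{f\in C_c^\infty(U):\|\sigma_f\|_\infty\le\kappa\}$. Then $\sup_{f\in\cF}\|P_f\|_{L_2(U)}=\infty$.
\end{prop}

To prove it, we perturb $f$ by a wave $\phi$ of height $\epsilon r$ and vertical wavelength about $r^2$, and we let $r\to0$ with $f$ fixed. Up to errors that tend to zero, the two perturbations $f\pm\phi$ change $P_f$ by opposite amounts $\pm W$, and the positive definiteness of $\Phi$ shows that $\|W\|_{L_2(U)}\gtrsim\epsilon$. By the parallelogram law, one of the two signs increases $\|P_f\|_{L_2(U)}^2$ by a multiple of $\epsilon^2$. Meanwhile $\|\sigma_f\|_2^2$ increases by at most $2\epsilon^4$, so the step can be repeated about $\epsilon^{-4}$ times. Since $r$ is chosen anew at each step, no estimate on the higher derivatives of $f$ is ever needed.

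Several ideas come from earlier work. The competition between $\epsilon^2$ and $\epsilon^4$, for perturbations that follow the characteristic curves, is the mechanism found by Naor and Young \cite{NY}. From \cite{CLY} we take the plan of applying this mechanism to the Riesz transform, the idea of not perturbing where the slope is large, the use of rotation about a vertical line to produce cancellation, and the final gluing. F\"assler and Orponen \cite{FO} used the divergence theorem to pass from the Riesz transform to vertical derivatives in order to prove upper bounds; Section~\ref{sec:reduction} uses a similar integration by parts to prove a lower bound. The waves are modeled on the corrugations of Nash \cite{Nash}, and Lemma~\ref{lem:energy} is the energy inequality of classical potential theory.

The only outside results we use are Folland's theorem and the comparability of an Ahlfors regular measure with Hausdorff measure. We do not treat the failure of the strong geometric lemma, which is also proved in \cite{CLY}.

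\subsection{Roadmap}
Section~\ref{sec:prelims} sets up coordinates and proves the basic facts about potentials and graphs. Section~\ref{sec:construction} constructs the wave $\phi$, and Section~\ref{sec:reduction} bounds $P_f$ by the norm of the Riesz transform. In Section~\ref{sec:perturbed}, we state two lemmas on the potential of the wave and deduce Proposition~\ref{prop:large} from them. These lemmas are proved in Sections~\ref{sec:symmetry} and \ref{sec:lower}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelims}

The constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ are universal. All functions are real-valued, except for $\R^2$--valued gradients, and subscripts $x$ and $t$ denote partial derivatives. We fix $\kappa\in(0,1]$, let $\cF$ be as in Proposition~\ref{prop:large}, and put $U^*=(-1,2)^2$.

\subsection{Heisenberg group}
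The group $\HH$ is $\R^3$ with product and norm
\begin{gather*}
(x,y,z)(x',y',z')=\Big(x+x',y+y',z+z'+\frac{xy'-x'y}{2}\Big),\\
\|(x,y,z)\|=\big((x^2+y^2)^2+16z^2\big)^{1/4}.
\end{gather*}
Its metric is $\|p^{-1}q\|$, and a ball of radius $\rho$ has Lebesgue measure $c\rho^4$. For $r\ne0$, the map $s_r(x,y,z)=(rx,ry,r^2z)$ is an automorphism that multiplies distances by $|r|$.

We use coordinates suited to graphs. For $w=(x,t)\in\R^2$ and $y\in\R$, let
$$[w;y]=[x,t;y]:=(x,0,t)(0,y,0)=\Big(x,y,t+\frac{xy}{2}\Big).$$
In these coordinates, Lebesgue measure is $\ud w\ud y$,
\begin{equation}\label{eq:law}
  [x,t;y][\xi,\tau;\eta]=[x+\xi,t+\tau-y\xi;y+\eta],\qquad s_r[x,t;y]=[rx,r^2t;ry],
\end{equation}
and the standard left-invariant vector fields are
$$X=\partial_x-y\partial_t,\qquad Y=\partial_y,\qquad Z=\partial_t.$$
We write $\nabla_\HH=(X,Y)$ and $\Delta_\HH=X^2+Y^2$.

For $p=[x,t;y]$ and $w'=(x',t')$, define
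\begin{equation}\label{eq:def-d}
  d_p(w')=(\xi^2+|\tau|)^{1/2},\qquad\text{where }\xi=x'-x,\quad \tau=t'-t+y\xi.
\end{equation}
Since $p^{-1}[w';y']=[\xi,\tau;y'-y]$, we have, for every $y'$,
\begin{equation}\label{eq:d-norm}
  d_p(w')\le2\|p^{-1}[w';y']\|\lesssim d_p(w')+|y'-y|.
\end{equation}
The map $w'\mapsto(\xi,\tau)$ preserves area, so $\{d_p<\rho\}$ has area $c'\rho^3$. Hence, for all $p\in\HH$ and $\rho>0$,
\begin{equation}\label{eq:integrals}
  \int_{\{d_p<\rho\}}d_p^{-2}\lesssim\rho,\qquad \int_{U^*}d_p^{-2}\lesssim1,\qquad \int_{\R^2}\max\{d_p,\rho\}^{-4}\lesssim\rho^{-1}.
\end{equation}

\subsection{Kernels and potentials}
Recall that $\Phi=\|\cdot\|^{-2}$ and $\sR=\nabla_\HH\Phi$. The kernel $\sR$ is homogeneous of degree $-3$, and $\Phi(q^{-1})=\Phi(s_{-1}q)=\Phi(q)$. For $\delta>0$, let $\Phi_\delta=\min\{\Phi,\delta^{-2}\}$. This is a locally Lipschitz function on $\R^3$, and by homogeneity, almost everywhere,
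\begin{equation}\label{eq:Phi-delta}
  |Y\Phi_\delta(q)|\lesssim\max\{\|q\|,\delta\}^{-3},\qquad |Z\Phi_\delta(q)|\lesssim\max\{\|q\|,\delta\}^{-4}.
\end{equation}

For a continuous $f\from\R^2\to\R$, let $\Psi_f(w)=[w;f(w)]$, and define $k_f$ and $S_f$ by \eqref{eq:def-S}. The kernel $k_f$ is symmetric, and by \eqref{eq:d-norm} and \eqref{eq:integrals},
\begin{equation}\label{eq:S-bounded}
  \int_{U^*}k_f(w,w')\ud w'\lesssim1\qquad\text{for all }w\in\R^2.
\end{equation}
It depends continuously on $f$ in the following sense.

\begin{lemma}\label{lem:continuity}
Let $E\subset\R^2$ be compact and let $M>0$. As $f$ and $h$ range over continuous functions with $|f|,|h|\le M$ on $E$,
$$\sup_{w\in E}\int_E|k_f(w,w')-k_h(w,w')|\ud w'\to0\quad\text{uniformly as }\sup_E|f-h|\to0.$$
\end{lemma}
\begin{proof}
By \eqref{eq:d-norm} and \eqref{eq:integrals}, replacing $\Phi$ by $\Phi_\delta$ in both kernels changes the integral by at most a universal multiple of $\delta$. For fixed $\delta$, the function $\Phi_\delta$ is uniformly continuous on bounded sets.
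\end{proof}

Folland's theorem \cite{Fol} says that there is a $c_0>0$ such that $-c_0\Delta_\HH\Phi$ is the unit mass at the origin. After one integration by parts, this reads
\begin{equation}\label{eq:Folland}
  u(p)=c_0\int_\HH\sR(p^{-1}q)\cdot\nabla_\HH u(q)\ud q\qquad\text{for all }u\in C_c^\infty(\HH).
\end{equation}

\begin{lemma}\label{lem:energy}
Let $f$ be continuous, $g\in C_c(U)$, and $u\in C_c^\infty(\HH)$. Then
$$\Big(\int g\cdot(u\circ\Psi_f)\ud w\Big)^2\le c_0\,\langle S_fg,g\rangle\int_\HH|\nabla_\HH u|^2.$$
\end{lemma}
\begin{proof}
Let $p\ne p'$. Since $3<4<6$, scaling gives
\begin{equation}\label{eq:convolution}
  \int_\HH\|p^{-1}q\|^{-3}\|p'^{-1}q\|^{-3}\ud q\lesssim\Phi(p'^{-1}p).
\end{equation}
Apply \eqref{eq:Folland} to $\Phi(p'^{-1}q)$ multiplied by a smooth cutoff to the annulus $\rho<\|p'^{-1}q\|<\rho^{-1}$. We can choose the cutoff so that the horizontal gradient of the product is $\lesssim\|p'^{-1}q\|^{-3}$. Letting $\rho\to0$, dominated convergence gives
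$$\Phi(p'^{-1}p)=c_0\int_\HH\sR(p^{-1}q)\cdot\sR(p'^{-1}q)\ud q.$$
Let $V(q)=\int\sR(\Psi_f(w)^{-1}q)g(w)\ud w$. By \eqref{eq:S-bounded} and \eqref{eq:convolution}, Fubini's theorem applies and shows that $\langle S_fg,g\rangle=c_0\int_\HH|V|^2$. By \eqref{eq:Folland}, $\int g\cdot(u\circ\Psi_f)=c_0\int_\HH V\cdot\nabla_\HH u$. The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Intrinsic Lipschitz graphs}
The \emph{intrinsic graph} of $f$ is $\Gamma_f=\Psi_f(\R^2)$; we call it compactly supported if $f$ is. For $\lambda\in(0,1)$, it is \emph{$\lambda$--intrinsic Lipschitz} if
$$|f(w')-f(w)|\le\lambda\|\Psi_f(w)^{-1}\Psi_f(w')\|\qquad\text{for all }w,w'\in\R^2.$$
This is the cone condition used in \cite{CLY}.

Let $f\in C_c^\infty(\R^2)$. The integral curves of $\nabla_f=\partial_x-f\partial_t$ are called \emph{characteristic curves}. They foliate the plane, and each is the graph of a function $\gamma\from\R\to\R$ with $\gamma'=-f(x,\gamma)$ and $\gamma''=-\sigma_f(x,\gamma)$. It is well known that a bound on $\sigma_f$ implies the intrinsic Lipschitz condition (see \cite{BCS}). Here is a proof of the version we need.

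\begin{lemma}\label{lem:Lipschitz}
If $f\in\cF$, then $|f|\le1$ and
\begin{equation}\label{eq:Lipschitz}
  |f(w')-f(w)|\le3\sqrt\kappa\,d_{\Psi_f(w)}(w')\qquad\text{for all }w,w'\in\R^2.
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows by integrating $\sigma_f$ along characteristic curves from the line $x=0$. If $\gamma_1<\gamma_2$ are two characteristic curves and $D=\gamma_2-\gamma_1$, then $0\le D(x+b)\le D(x)+bD'(x)+\kappa b^2$ for all $x,b\in\R$, so $(D')^2\le4\kappa D$. That is,
$$|f(x,t_1)-f(x,t_2)|\le2\sqrt{\kappa|t_1-t_2|}\qquad\text{for all }x,t_1,t_2.$$
Now let $\gamma$ pass through $w$, and let $\xi$, $\tau$ and $d=d_p(w')$ be as in \eqref{eq:def-d} with $p=\Psi_f(w)$. Then $|f(x',\gamma(x'))-f(w)|\le\kappa|\xi|\le\sqrt\kappa\,d$, and Taylor's theorem gives $|t'-\gamma(x')|\le|\tau|+\xi^2/2\le d^2$. Therefore $|f(w')-f(x',\gamma(x'))|\le2\sqrt\kappa\,d$, and \eqref{eq:Lipschitz} follows.
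\end{proof}

\section{Construction}\label{sec:construction}

We describe one step of the construction. Fix $f$ and $\epsilon$ such that
\begin{equation}\label{eq:hyp}
  f\in\cF,\qquad\|\sigma_f\|_2^2\le\frac{\kappa^2}{10},\qquad0<\epsilon\le\frac{\sqrt\kappa}{2}.
\end{equation}
Choose $\ell>0$ so that $\exp(\ell\|f_t\|_\infty)\le2$, and let
$$\Omega=\{(x,t)\in U:x\notin\ell\Z,\ |\sigma_f(x,t)|<\kappa/2\}.$$
This set is open, and by Chebyshev's inequality its area is at least $\frac35$. We can thus choose an \emph{amplitude} $a\in C_c^\infty(\Omega)$ with
$$0\le a\le\epsilon,\qquad\|a\|_2^2\ge\epsilon^2/2.$$

Next we define a \emph{phase} $\theta\in C^\infty(\Omega)$. If $j\ell<x<(j+1)\ell$ with $j\in\Z$, let $\theta(x,t)$ be the height at which the characteristic curve through $(x,t)$ meets the line $x=j\ell$. Then $\nabla_f\theta=0$, and differentiating in $t$ gives $\nabla_f[\theta_t]=f_t\theta_t$. Since $\theta_t=1$ on the left edge of each strip, our choice of $\ell$ implies
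\begin{equation}\label{eq:theta}
  \nabla_f\theta=0,\qquad\tfrac12\le\theta_t\le2\qquad\text{on }\Omega.
\end{equation}

For $0<r<1$, define $\phi,g\in C_c^\infty(\Omega)$ by
\begin{equation}\label{eq:wave}
  \phi=ra\sin\frac{\theta}{r^2},\qquad g=r\phi_t=a\theta_t\cos\frac{\theta}{r^2}+r^2a_t\sin\frac{\theta}{r^2}.
\end{equation}
In particular, $|\phi|\le r$. From now on, the constants in $O(\cdot)$ and the meaning of ``sufficiently small $r$'' may depend on $\kappa$, $f$, $\epsilon$, $a$ and $\theta$, but not on $r$ or on the point under consideration.

\begin{lemma}\label{lem:slope}
For sufficiently small $r$ and for both signs, $f\pm\phi\in\cF$ and
$$\|\sigma_{f\pm\phi}\|_2^2\le\|\sigma_f\|_2^2+2\epsilon^4.$$
\end{lemma}
\begin{proof}
By \eqref{eq:theta}, $\nabla_f\phi=r\nabla_f[a]\sin(\theta/r^2)=O(r)$ and $|\phi\phi_t|\le\epsilon^2+O(r^2)$. Hence
$$\sigma_{f\pm\phi}=\sigma_f\pm\nabla_f\phi\mp\phi f_t-\phi\phi_t=\sigma_f-\phi\phi_t+O(r).$$
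On $\supp a$, this has absolute value at most $\kappa/2+\kappa/4+O(r)$, and off $\supp a$ we have $\sigma_{f\pm\phi}=\sigma_f$. So $f\pm\phi\in\cF$ for small $r$. Finally, $-2\int\sigma_f\phi\phi_t=\int\partial_t[\sigma_f]\phi^2=O(r^2)$, so $\|\sigma_{f\pm\phi}\|_2^2\le\|\sigma_f\|_2^2+\epsilon^4+O(r)$.
\end{proof}

\section{Reduction to the single layer potential}\label{sec:reduction}

For $f\in\cF$ and $\delta>0$, let $\sR_\delta=\sR\,\one_{\{\|\cdot\|\ge\delta\}}$ and
$$T_{f,\delta}h(w)=\int_{U^*}\sR_\delta\big(\Psi_f(w')^{-1}\Psi_f(w)\big)h(w')\ud w'.$$
Let $N(f)\in[0,\infty]$ be the supremum over $\delta$ of the norms of these operators on $L_2(U^*)$.

\begin{prop}\label{prop:reduction}
For every $f\in\cF$, we have $\|P_f\|_{L_2(U)}\lesssim1+N(f)$.
\end{prop}
\begin{proof}
Fix $\zeta\in C_c^\infty(U^*)$ with $\zeta=1$ on $U$. Since $f\zeta=f$, every locally Lipschitz $m\from\R^2\to\R$ satisfies
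\begin{equation}\label{eq:parts}
  \int(f_t-\zeta_x)\,m\ud w=\int\zeta\,\nabla_fm\ud w.
\end{equation}
For fixed $w'$, we take $m(w)=\min\{k_f(w',w),\delta^{-2}\}$. The chain rule gives $\nabla_f[u\circ\Psi_f]=(Xu+\sigma_fYu)\circ\Psi_f$ for smooth $u$, and the gradient of a smooth function vanishes almost everywhere on each level set. Hence, for almost every $w$,
$$\nabla_fm(w)=(1,\sigma_f(w))\cdot\sR_\delta\big(\Psi_f(w')^{-1}\Psi_f(w)\big).$$
Multiply \eqref{eq:parts} by $h(w')$, where $h\in L_\infty(U)$, and integrate in $w'$. The right side becomes $\int\zeta\,(1,\sigma_f)\cdot T_{f,\delta}h$, whose absolute value is $\lesssim N(f)\|h\|_2$. By \eqref{eq:S-bounded} and dominated convergence, the left side tends to $\langle S_f[f_t-\zeta_x],h\rangle$ as $\delta\to0$. Thus $\|P_f-S_f[\zeta_x]\|_{L_2(U)}\lesssim N(f)$. Finally, $|S_f[\zeta_x]|\lesssim1$ by \eqref{eq:S-bounded}.
\end{proof}

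\section{Potentials on perturbed surfaces and the proof of Proposition~\ref{prop:large}}\label{sec:perturbed}

Let $f$ and $\epsilon$ satisfy \eqref{eq:hyp}, let $\phi$ be as in \eqref{eq:wave}, and set
$$W_\pm=S_{f\pm\phi}[\phi_t].$$
We will prove the following two lemmas in Sections~\ref{sec:symmetry} and \ref{sec:lower}.

\begin{lemma}\label{lem:symmetry}
As $r\to0$, $W_+-W_-\to0$ uniformly on $U$.
\end{lemma}

\begin{lemma}\label{lem:lower}
There is a universal $c_1>0$ such that $\|W_+\|_{L_2(U)}\ge c_1\epsilon$ for all sufficiently small $r$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Let $f$ and $\epsilon$ satisfy \eqref{eq:hyp}. By Lemmas~\ref{lem:continuity} and \ref{lem:symmetry},
$$P_{f\pm\phi}=S_{f\pm\phi}[f_t]\pm W_\pm=P_f\pm W_++o(1)$$
uniformly on $U$ as $r\to0$. By the parallelogram law and Lemma~\ref{lem:lower}, for each small $r$ there is a sign for which
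$$\|P_f\pm W_+\|_{L_2(U)}^2\ge\|P_f\|_{L_2(U)}^2+c_1^2\epsilon^2.$$
Take $r$ small enough and let $\hat f=f\pm\phi$ with this sign. Then, using Lemma~\ref{lem:slope},
\begin{equation}\label{eq:step}
  \hat f\in\cF,\qquad\|\sigma_{\hat f}\|_2^2\le\|\sigma_f\|_2^2+2\epsilon^4,\qquad\|P_{\hat f}\|_{L_2(U)}^2\ge\|P_f\|_{L_2(U)}^2+\frac{c_1^2\epsilon^2}{2}.
\end{equation}

Now fix $0<\epsilon\le\sqrt\kappa/2$ and let $n=\lfloor\kappa^2\epsilon^{-4}/20\rfloor$. Start from $f_0=0$ and let $f_{j+1}=\hat f_j$ for $0\le j<n$. This is possible because $\|\sigma_{f_j}\|_2^2\le2j\epsilon^4\le\kappa^2/10$ by induction, so each $f_j$ satisfies \eqref{eq:hyp}. By \eqref{eq:step}, $\|P_{f_n}\|_{L_2(U)}^2\ge c_1^2n\epsilon^2/2$, which tends to infinity as $\epsilon\to0$.
\end{proof}

\section{Symmetry of the two perturbations}\label{sec:symmetry}

At scale $r$, the graphs of $f+\phi$ and $f-\phi$ are nearly exchanged by a half-turn about a vertical line. At larger scales, the oscillation of $\phi_t$ makes its contribution small. These two observations prove Lemma~\ref{lem:symmetry}.

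\begin{proof}[Proof of Lemma~\ref{lem:symmetry}]
Let $w_0=(x_0,t_0)\in U$ and $L\ge1$. We decompose
$$\Phi=\Phi_{Lr}+\big(\Phi-(Lr)^{-2}\big)_+$$
and correspondingly write $W_\pm(w_0)=I_\pm+J_\pm$. We will show that
\begin{equation}\label{eq:two-claims}
  |I_\pm|\lesssim\frac{1+\|f_t\|_\infty}{L},\qquad\text{and}\qquad J_+-J_-\to0\ \text{ as $r\to0$ with $L$ fixed},
\end{equation}
both uniformly in $w_0$. The lemma follows by letting $r\to0$ and then $L\to\infty$.

\smallskip
\textbf{Bounding $I_\pm$}: Let $p=\Psi_{f\pm\phi}(w_0)$ and $u(w,y)=\Phi_{Lr}(p^{-1}[w;f(w)+y])$, so that $I_\pm=\int u(w,\pm\phi(w))\phi_t(w)\ud w$. The function $w\mapsto\int_0^{\pm\phi(w)}u(w,y)\ud y$ is Lipschitz and compactly supported, so its $t$--derivative has integral zero. This gives
$$|I_\pm|=\bigg|\int_U\int_0^{\pm\phi(w)}u_t(w,y)\ud y\ud w\bigg|\le\int_{-r}^r\int_U|u_t(w,y)|\ud w\ud y.$$
Here $u_t=Z\Phi_{Lr}+f_tY\Phi_{Lr}$, evaluated at $p^{-1}[w;f(w)+y]$. By \eqref{eq:d-norm} and \eqref{eq:Phi-delta},
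$$|u_t(w,y)|\lesssim\max\{d_p(w),Lr\}^{-4}+\|f_t\|_\infty(Lr)^{-1}d_p(w)^{-2}.$$
The first claim in \eqref{eq:two-claims} now follows from \eqref{eq:integrals}.

\smallskip
\textbf{Comparing $J_+$ and $J_-$}: We rescale around $\Psi_f(w_0)$. For $v=(\xi,\tau)$, let
\begin{gather*}
  \Lambda(v)=\big(x_0+r\xi,\ t_0+r^2\tau-f(w_0)r\xi\big),\\
  F_\pm=r^{-1}\big((f\pm\phi)\circ\Lambda-f(w_0)\big),\qquad G=g\circ\Lambda.
\end{gather*}
By \eqref{eq:law}, $\Psi_{f\pm\phi}(\Lambda(v))=\Psi_f(w_0)\,s_r(\Psi_{F_\pm}(v))$. Since $\Lambda$ has Jacobian $r^3$ and $\phi_t=r^{-1}g$,
\begin{equation}\label{eq:J}
  J_\pm=\int_E\big(k_{F_\pm}(0,v)-L^{-2}\big)_+G(v)\ud v,\qquad E=[-2L,2L]\times[-6L^2,6L^2].
\end{equation}
The integrand vanishes outside $E$ by \eqref{eq:d-norm}, because $|F_\pm(0)|\le1$.

For the rest of the proof, constants may also depend on $L$. If $\Lambda(E)$ misses $\supp a$, then $J_\pm=0$. Otherwise, for small $r$, $\Lambda(E)$ lies in a fixed compact subset of $\Omega$. For any fixed $m\in C^\infty(\Omega)$ and $v\in E$, Taylor's theorem then gives
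$$m(\Lambda(v))=m(w_0)+r\xi\,\nabla_fm(w_0)+r^2(\alpha\xi^2+\beta\tau)+O(r^3),$$
where $\alpha,\beta=O(1)$ do not depend on $v$. Let $\tilde v=(-\xi,\tau)$. Since $\nabla_f\theta=0$, we get $\theta(\Lambda(\tilde v))=\theta(\Lambda(v))+O(r^3)$. By \eqref{eq:wave}, the bounded functions $r^{-1}\phi\circ\Lambda$ and $G$ therefore change by $O(r)$ when $v$ is replaced by $\tilde v$. Taking $m=f$, we also get
$$F_\pm(v)=\xi\sigma_f(w_0)\pm r^{-1}\phi(\Lambda(v))+O(r).$$
Thus, if we set $H(v)=-F_-(\tilde v)$, then on $E$,
\begin{equation}\label{eq:reflect}
  H=F_++O(r),\qquad G(\tilde v)=G(v)+O(r),\qquad F_+,H,G=O(1).
\end{equation}

By \eqref{eq:law}, $\Psi_H(v)=s_{-1}(\Psi_{F_-}(\tilde v))$, so $k_H(0,v)=k_{F_-}(0,\tilde v)$. Substituting $\tilde v$ for $v$ in \eqref{eq:J} gives $J_-=\int_E(k_H(0,v)-L^{-2})_+G(\tilde v)\ud v$. Hence
$$|J_+-J_-|\le O(1)\int_E|k_{F_+}(0,v)-k_H(0,v)|\ud v+O(r)\int_Ek_H(0,v)\ud v.$$
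The first term tends to zero by \eqref{eq:reflect} and Lemma~\ref{lem:continuity}, and the last integral is $O(1)$ by \eqref{eq:d-norm} and \eqref{eq:integrals}. These bounds are uniform in $w_0$, which proves the second claim in \eqref{eq:two-claims}.
\end{proof}

\section{Lower bounds on the potential of the wave}\label{sec:lower}

We prove Lemma~\ref{lem:lower} by applying Lemma~\ref{lem:energy} to an extension of $g$ supported near the graph.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
By \eqref{eq:theta} and \eqref{eq:wave},
\begin{equation}\label{eq:g-bounds}
  |g|\le2\epsilon+O(r^2),\qquad\nabla_fg=O(1),\qquad|g_t|\le4\epsilon r^{-2}+O(1).
\end{equation}
Integrating by parts in $t$ shows that $\int a^2\theta_t^2\cos(2\theta/r^2)=O(r^2)$. Hence $\|g\|_2^2=\frac12\int a^2\theta_t^2+O(r^2)$, and so $\|g\|_2\gtrsim\epsilon$ for small $r$.

Fix $\psi\in C_c^\infty((-2,2))$ with $\psi=1$ on $[-1,1]$, and define $u\in C_c^\infty(\HH)$ by
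$$u([w;y])=\psi\Big(\frac{y-f(w)}{r}\Big)g(w).$$
Since $|\phi|\le r$, we have $u\circ\Psi_{f+\phi}=g$. Writing $X=\nabla_f-(y-f)\partial_t$, we compute
$$Xu=\psi\cdot\big(\nabla_fg-(y-f)g_t\big)-r^{-1}\psi'\cdot\big(\sigma_f-(y-f)f_t\big)g,\qquad Yu=r^{-1}\psi'\cdot g.$$
The support of $u$ lies in the set where $w\in U$ and $|y-f(w)|\le2r$, which has measure $4r$. On this set, \eqref{eq:g-bounds} and $|\sigma_f|\le1$ imply that $|\nabla_\HH u|\lesssim\epsilon/r$ for small $r$. Therefore $\int_\HH|\nabla_\HH u|^2\lesssim\epsilon^2/r$.

Since $S_{f+\phi}g=rW_+$, Lemma~\ref{lem:energy} yields
$$\|g\|_2^4\lesssim\langle rW_+,g\rangle\,\frac{\epsilon^2}{r}\le\epsilon^2\|W_+\|_{L_2(U)}\|g\|_2.$$
Thus $\|W_+\|_{L_2(U)}\gtrsim\epsilon^{-2}\|g\|_2^3\gtrsim\epsilon$, with a universal constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to place rescaled copies of the graphs from Proposition~\ref{prop:large} side by side.

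\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa=\lambda^2/36$. By Propositions~\ref{prop:large} and \ref{prop:reduction}, for each $n\ge1$ there is an $f_n\in\cF$ with $N(f_n)>n$. Let $\rho_n=4^{-n}$ and
$$A_n(x,t)=\big(\rho_n(x+2),\rho_n^2t\big),\qquad h_n=\rho_n\,f_n\circ A_n^{-1},\qquad f=\sum_{n\ge1}h_n.$$
The sets $A_n(U^*)$ are disjoint, $A_n(U)\subset U$, and $\sigma_{h_n}=\sigma_{f_n}\circ A_n^{-1}$, so every partial sum of this series belongs to $\cF$. By Lemma~\ref{lem:Lipschitz}, $|h_n|\le\rho_n$ and the partial sums satisfy \eqref{eq:Lipschitz}. The series thus converges uniformly, and $f$ is a continuous function supported in $[0,1]^2$ that satisfies \eqref{eq:Lipschitz}. By \eqref{eq:d-norm} and our choice of $\kappa$, the graph $\Gamma=\Gamma_f$ is $\lambda$--intrinsic Lipschitz.

Let $\mu$ be the pushforward of Lebesgue measure under $\Psi_f$. By \eqref{eq:d-norm} and \eqref{eq:Lipschitz}, $\|p^{-1}\Psi_f(w)\|\approx d_p(w)$ for all $p\in\Gamma$ and $w\in\R^2$. Hence $\mu(B(p,\rho))\approx\rho^3$ for all $p\in\Gamma$ and $\rho>0$. A Borel regular measure on $\Gamma$ with this property is comparable to $\cH^3|_\Gamma$; see \cite[Chapter 8]{Hei}. It therefore suffices to show that the operators \eqref{eq:trunc}, with $\mu$ in place of $\cH^3$, are not uniformly bounded on $L_2(\mu)$.

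For $w\in U^*$, \eqref{eq:law} gives
$$\Psi_f(A_n(w))=[2\rho_n,0;0]\,s_{\rho_n}(\Psi_{f_n}(w)).$$
The kernel $\sR$ is homogeneous of degree $-3$, and $A_n$ has Jacobian $\rho_n^3$. So if $R$ is larger than the diameter of $\Psi_f(A_n(U^*))$, the truncation with radii $\rho_n\delta$ and $R$, restricted to this piece of $\Gamma$, is unitarily equivalent to $T_{f_n,\delta}$ on $L_2(U^*)$. For a suitable $\delta$, its norm exceeds $n$. Since $n$ is arbitrary, the Riesz transform is unbounded in $L_2(\Gamma)$.
\end{proof}

\end{document}
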